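\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\supsect}[2]{\bigskip\begin{center}\textbf{#1.\quad #2}\end{center}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Higher order obstructions to the Golod property}
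\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Golod property cannot be tested by Massey products of bounded
length: for every $r\geq3$ and every field there is a monomial ring whose first
non-trivial Massey product on Koszul homology has length $r$. We also determine
the least size of such a ring. It is $2r-2$ for the embedding dimension of a local
ring, $2r-1$ for the number of variables of a monomial ring, $r+2$ for its
regularity, and $3r$ for the number of vertices of a simplicial complex. In
particular, Katth\"an's regularity bound is sharp for all $r$. The product is
constructed as a cubical Toda bracket.
\end{abstract}

\maketitle

\section*{Introduction}

A local ring is called Golod if the Betti numbers of its residue field attain
Serre's upper bound. Golod showed in \cite{Go} that this happens exactly when all
Massey products on its Koszul homology vanish (see also \cite{GL}). This is one
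condition for each length, and it is natural to ask how many of these conditions
are really needed.

\begin{mysubsection}{The Massey length}\label{question}
For a noetherian local ring or a standard graded algebra $R$, let $\lambda(R)$ be
the length of the shortest non-trivial Massey product on its Koszul homology in
positive degrees (see Definition \ref{length}). Thus $\lambda(R)=2$ if some
ordinary product is non-zero, and $\lambda(R)=\infty$ if $R$ is Golod. We consider
the following problem:
\begin{quote}
Is $\lambda$ bounded on non-Golod rings, or at least on non-Golod monomial rings?
If not, how large must a ring with $\lambda(R)=r$ be?
\end{quote}
\end{mysubsection}

\begin{mysubsection}{Earlier work}\label{earlier}
It was stated in \cite{BJ} that a monomial ring with trivial product is Golod.
Katth\"an \cite{Ka} disproved this with a monomial ring in five variables having
$\lambda=3$, which also yields a $4$-dimensional simplicial complex on nine
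vertices. He showed that these sizes are minimal. Roos found non-monomial examples
with $\lambda=3$ in four variables. In the other direction, Katth\"an proved in
\cite[Theorem 4.1]{Ka} that every non-Golod monomial ring satisfies
\begin{equation}\label{bound}
\lambda(R)\leq\max(2,\reg R-2).
\end{equation}
See \cite{Fra} for further positive results on special classes of monomial rings.

Non-trivial Massey products of every length occur in Stanley--Reisner rings, by
work of Limonchenko \cite{Li} and of Grbi\'c and Linton \cite{GLi}. Those
constructions do not arrange for all shorter products to vanish, and so they give
no lower bound for $\lambda$. To our knowledge, no ring with
$4\leq\lambda(R)<\infty$ was known.
\end{mysubsection}

\begin{mysubsection}{The cubical approach}
In this paper we answer both questions of \S\ref{question}. Our main results
(Theorems \ref{main1} and \ref{main2}) say that for every $r\geq3$, and over every
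field, the value $\lambda(R)=r$ is attained by:
\begin{enumerate}
\item[(a)] an artinian graded algebra of embedding dimension $2r-2$;
\item[(b)] an artinian monomial ring in $2r-1$ variables;
\item[(c)] the Stanley--Reisner ring, of regularity $r+2$, of a simplicial complex
of dimension $r+1$ on $3r$ vertices.
\end{enumerate}
None of these numbers can be lowered. In particular, \eqref{bound} is sharp for
every $r$.

Our construction resembles Kharouf's diagrammatic description of higher Toda brackets
\cite{Kh}. There the higher nullhomotopies are cubes, half of whose faces are
composites of lower nullhomotopies, while the other half are collapsed. The
bracket is computed by taking cofibers of cubes, and it is the last obstruction
to rectification. We build such cubes inside a Koszul complex, where collapsing a
face amounts to imposing one monomial relation. When all the required faces are
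collapsed (and distant classes are made to multiply to zero) the ring is Golod.
We then omit the relation for the last face, so that this face represents the
bracket. The main work is to keep it from also representing a shorter product in
a smaller multidegree. For (c) we do this in the cofiber of a cube of
subcomplexes, where it becomes a question about cycles in a graph. The proofs do not depend on the theorems of \cite{Kh}.
\end{mysubsection}

\begin{notation}
Throughout, $\kk$ is a field, $S$ is a standard graded polynomial ring over $\kk$
with irrelevant ideal $\fm$, and $R=S/I$ for a homogeneous ideal
$I\subseteq\fm^2$. The \emph{Koszul complex} $K(R)$ is the exterior algebra over
$R$ on elements $e_v$ of homological degree $1$, one for each variable $v$, with
$de_v=v$. Its homology is $H(R)=\Tor^S(R,\kk)$. For a local ring one uses a minimal
generating set of the maximal ideal instead.

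If $I$ is a monomial ideal, $K(R)$ is multigraded. We write multidegrees as
monomials, so that $e_v$ has multidegree $v$. The complex $K(R)_\mu$ depends only on
those generators of $I$ which divide $\mu$. We identify a squarefree monomial with
its set of variables, and write $[r]=\{1,\dots,r\}$. Simplicial homology is reduced,
with coefficients in $\kk$.
\end{notation}

\begin{mysubsection}{Organization}
Section \ref{sMassey} collects the facts we need about Massey products. In Section
\ref{sCube} we construct the cubical system, and give a criterion for its bracket
to be the shortest non-trivial product. We apply this criterion in Section
\ref{sVar} to minimize the number of variables (Theorem \ref{main1}), and in
Section \ref{sReg} to minimize the regularity (Theorem \ref{main2}).
\end{mysubsection}

\section{Massey products on Koszul homology}\label{sMassey}

In this section we define the Massey length and record three standard reductions
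for computing it (compare \cite{Ka}).

\supsect{\ref{sMassey}.A}{The shortest non-trivial product}

\begin{defn}
Let $A$ be a homologically graded dg algebra, and write
$\bar a=(-1)^{|a|+1}a$. A \emph{defining system} for homology classes
$\alpha_1,\dots,\alpha_s$ of positive degrees consists of elements $a_{ij}\in A$,
for $1\leq i\leq j\leq s$ and $(i,j)\neq(1,s)$, such that $a_{ii}$ is a cycle
representing $\alpha_i$ and
\begin{equation}\label{system}
da_{ij}=\sum_{k=i+1}^{j}\bar a_{i,k-1}\,a_{kj}.
\end{equation}
The class of the cycle $\sum_{k=2}^s\bar a_{1,k-1}a_{ks}$ is a \emph{value} of the
Massey product $\lra{\alpha_1,\dots,\alpha_s}$ of \emph{length} $s$. Its degree is
$\sum_i|\alpha_i|+s-2$.
\end{defn}

\begin{remark}
Multiplication by $a_{ii}$ is a map between shifts of the dg module $A$, and
multiplication by $a_{ij}$ is a nullhomotopy of order $j-i$. In this way
\eqref{system} is the chain-level form of the face identities of a cubical Toda
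system in \cite[\S2]{Kh}.
\end{remark}

\begin{defn}\label{length}
We say that $A$ satisfies $(B_s)$ if all Massey products of length at most $s$ of
classes of positive degrees are defined and have only the value $0$. Condition
$(B_1)$ is empty. The \emph{Massey length} $\lambda(R)$ is the least $s$ for which
$K(R)$ fails $(B_s)$, or $\infty$ if there is no such $s$.
\end{defn}

\begin{mysubsection}{Known facts}\label{facts}
We use the following results.
\begin{enumerate}
\item[(a)] A map of dg algebras takes values of a Massey product to values of the
Massey product of the image classes. A quasi-isomorphism does so bijectively
\cite[Theorem 1.5]{May}.
\item[(b)] If $A$ satisfies $(B_{s-1})$, every Massey product of length $s$ is
defined and has exactly one value (\cite[Proposition 2.3]{May}; see also
\cite{Ka}). We then denote this value by $\lra{\alpha_1,\dots,\alpha_s}$.
\item[(c)] $R$ is Golod if and only if $\lambda(R)=\infty$ \cite{Go,GL}.
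\end{enumerate}
\end{mysubsection}

\begin{lemma}\label{multilinear}
If $K(R)$ satisfies $(B_{s-1})$, then $\lra{\alpha_1,\dots,\alpha_s}$ is multilinear.
Moreover, for any assignment of degrees to the variables which makes $I$
homogeneous, it takes homogeneous classes to a class whose internal degree is the
sum of theirs.
\end{lemma}

\begin{proof}
Fix a homogeneous basis of $H_{>0}(R)$. By induction on $j<s$, choose for each
sequence of basis elements a homogeneous element $a(\beta_1,\dots,\beta_j)$, such
that $a(\beta)$ represents $\beta$ and
\[
da(\beta_1,\dots,\beta_j)=\sum_{k=2}^j
\overline{a(\beta_1,\dots,\beta_{k-1})}\,a(\beta_k,\dots,\beta_j).
\]
This is possible because the right side is a boundary, by $(B_{s-1})$. Extending
multilinearly gives a defining system for every $s$-tuple, whose value has the
stated properties. Now apply \S\ref{facts}(b).
\end{proof}

\begin{defn}
The \emph{weight} of a bihomogeneous element of $K(R)$ is its internal degree minus
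its homological degree; that is, it is the degree of its coefficients in $R$.
The differential raises weight by one. Classes in $H_{>0}(R)$ have weight at least
$1$, and $\reg R$ is the largest weight occurring in $H(R)$.
\end{defn}

\begin{lemma}\label{truncation}
Suppose that $\lambda(R)=r$, and that some product of $r$ homogeneous classes is
non-zero of weight at most $d$. Let $R'$ be a graded quotient of $R$ such that
$R\to R'$ is bijective in degrees $\leq d$ and $\reg R'\leq d$. Then
$\lambda(R')=r$.
\end{lemma}

\begin{proof}
The map $H(R)\to H(R')$ is bijective in weights $<d$ and injective in weight $d$.
Assume that $K(R')$ satisfies $(B_{s-1})$, with $2\leq s<r$. A product of $s$
classes of weights $j_1,\dots,j_s$ has weight $2+\sum_i(j_i-1)$, which exceeds each
$j_i$. If this weight is greater than $d$, the product is zero. Otherwise all the
classes lift to $H(R)$, and the product is zero by \S\ref{facts}(a),(b). By
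induction $K(R')$ satisfies $(B_{r-1})$. The given product of length $r$ stays
non-zero, by injectivity.
\end{proof}

\supsect{\ref{sMassey}.B}{Monomial rings}

\begin{mysubsection}{The Taylor algebra}\label{taylor}
Let $I$ be generated by a finite set $G$ of monomials, not necessarily minimally.
The Taylor resolution of $R$ is a dg algebra (see \cite{Pe}), and we call its
reduction modulo $\fm$ the \emph{Taylor algebra}. It has a basis $\varepsilon_U$
for $U\subseteq G$, where $\varepsilon_U$ has homological degree $|U|$ and
multidegree $\lcm U$. The differential of $\varepsilon_U$ is the signed sum of those
$\varepsilon_{U\setminus\{\nu\}}$ which have the same multidegree. The product
$\varepsilon_U\varepsilon_{U'}$ is $\pm\varepsilon_{U\cup U'}$ if $\lcm U$ and
$\lcm U'$ are coprime, and is zero otherwise.

The tensor product of the Taylor resolution with $K(S)$ maps to both $K(R)$ and the
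Taylor algebra by quasi-isomorphisms of multigraded dg algebras. In particular, if
$H_h(R)_\mu\neq0$ then $\mu$ is the least common multiple of $h$ elements of $G$.
\end{mysubsection}

\begin{lemma}\label{coprime}
Let $R$ be a monomial ring such that $K(R)$ satisfies $(B_{s-1})$, and let
$\alpha_i$ have multidegree $\mu_i$. Then $\lra{\alpha_1,\dots,\alpha_s}=0$ unless
$\mu_1,\dots,\mu_s$ are pairwise coprime.
\end{lemma}

\begin{proof}
Construct a defining system in the Taylor algebra by induction on $j-i$, with
$a_{ij}$ of multidegree $\mu_i\cdots\mu_j$. If $\mu_i,\dots,\mu_j$ are not pairwise
coprime we may take $a_{ij}=0$. Indeed, in each term on the right of
\eqref{system}, either one factor is zero by induction, or the multidegrees of the
two factors are not coprime. The same argument applies to the value.
\end{proof}

\begin{mysubsection}{Hochster's formula}\label{hochster}
Let $R=\kk[\Delta]$ be a Stanley--Reisner ring. Then $H(R)$ is concentrated in
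squarefree multidegrees. For a set $W$ of vertices, $K(R)_W$ has the basis
$\sigma\cdot\prod_{v\in W\setminus\sigma}e_v$, where $\sigma$ runs over the faces of
the full subcomplex $\Delta_W$. Sending this element to the cochain dual to
$\sigma$, with a suitable sign, identifies $K(R)_W$ with the reduced cochain complex
of $\Delta_W$ (see \cite{Ho}). In particular $\reg R\leq\dim\Delta+1$.
\end{mysubsection}

\section{A cubical Toda system in the Koszul complex}\label{sCube}

In this section we define a Golod ideal with one generator for each interval in
$[r]$, and study the effect of omitting the generator of the longest interval.

\supsect{\ref{sCube}.A}{The interval ideal}

\begin{defn}\label{interval}
Let $r\geq2$, and let the variables of $S$ be partitioned into \emph{blocks}
$V_1,\dots,V_r$. Each block comes with variables $x_i,y_i$ and a monomial $w_i$, and
is of one of the following kinds:
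\begin{enumerate}
\item[(I)] $V_i=\{x_i,y_i,z_i\}$ and $w_i=z_i$;
\item[(II)] $V_i=\{x_i,y_i\}$ and $w_i=x_i^2y_i^2$;
\item[(III)] $i=r$, $V_r=\{u\}$, and $x_r=y_r=w_r=u$.
\end{enumerate}
Let $G$ consist of the monomials
\begin{align*}
g_{ik}&=x_i\,w_iw_{i+1}\cdots w_k\,y_k &&(1\leq i\leq k\leq r),\\
f_{ij}&=w_iy_i\,w_jy_j &&(1\leq i,\ \ i+2\leq j\leq r).
\end{align*}
The \emph{interval ideal} is $\fa_r=(G)$. We write $g=g_{1r}$ and
$G^\circ=G\setminus\{g\}$, and let $\fa_r^\circ=(G^\circ)$. Finally, put
$m_i=g_{ii}$, $m_T=\prod_{i\in T}m_i$, and $m=m_{[r]}$.
\end{defn}

Every element of $G$ divides $m$, and is divisible by $w_i$ whenever it involves a
variable of $V_i$.

\begin{remark}
If one sets all $w_i=1$ and discards the $f_{ij}$, then $\fa_r^\circ$ becomes the
quadratic ideal used by Limonchenko in \cite{Li}. In that ring the classes of $m_1$
and $m_r$ have non-zero product. For $r=3$, the six elements of $G^\circ$ follow
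the pattern of six of the generators in Katth\"an's example.
\end{remark}

The next proof combines the method of linear quotients \cite{HT} with the usual
degree argument for the Golod property of ideals with linear resolution.

\begin{prop}\label{golod}
The ring $S/\fa_r$ has the following properties:
\begin{enumerate}
\item[(a)] it is Golod;
\item[(b)] $H(S/\fa_r)_{m_T}=0$ for all $T\subseteq[r]$ with $|T|\geq2$;
\item[(c)] $H_h(S/\fa_r)=0$ for $h>2r-2$.
\end{enumerate}
\end{prop}

\begin{proof}
The $V_i$-component of a least common multiple of elements of $G$ is one of
$1$, $w_i$, $x_iw_i$, $w_iy_i$, $m_i$, and for $i=r$ it is one of $1$, $w_ry_r$,
$m_r$. For each kind of block these monomials are distinct, they have the same
table of least common multiples, and any two of them other than $1$ have a common
factor. So the Taylor algebra does not depend on the kinds of the blocks, and we
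may assume that all blocks are of kind (I).

Let $\delta(\mu)$ be the total degree of $\mu$ in the variables $x_i$ and $y_i$,
ignoring the $z_i$. We claim that if $H_h(S/\fa_r)_\mu\neq0$ and $h\geq1$, then
$\delta(\mu)=h+1$, $h\leq2r-2$, and one of the following holds:
\begin{enumerate}
\item[(i)] no $x_j$ divides $\mu$;
\item[(ii)] there is a $k$ such that $y_{k-1}\nmid\mu$ (an empty condition if $k=1$),
and such that $x_j\mid\mu$ implies $j\leq k$ and $z_j\cdots z_k\mid\mu$.
\end{enumerate}

Start with the ideal generated by the $f_{ij}$. In the monomials $z_iy_i$ it is the
edge ideal of the complement of a path. By Fr\"oberg's theorem \cite{Fro}, the edge
ideal of a graph with chordal complement has a linear resolution. So the claim
holds for this ideal, with $h\leq r-1$ and alternative (i).

Now adjoin the $g_{ik}$ one at a time, in order of decreasing $k$. Let $\fb$ be the
ideal obtained just before $g_{ik}$ is adjoined. For $j\notin\{k-1,k\}$ the monomial
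\[
\eta_j=z_jy_j/\gcd(z_jy_j,g_{ik})
\]
lies in $\fb:g_{ik}$. For $|j-k|\geq2$ this is because $z_jy_jz_ky_k\in\fb$, and for
$j=k+1$ it is because $g_{i,k+1}\in\fb$. Each generator of $\fb$ which is not of the
form $g_{jk}$ is divisible by $z_jy_j$ for some $j\notin\{k-1,k\}$. Hence
$\fb:g_{ik}$ is generated by the $\eta_j$, together with the monomials
\[
\xi_j=g_{jk}/\gcd(g_{jk},g_{ik})
\]
for those $g_{jk}$ which have already been adjoined.

Up to factors $z_l$, we have $\eta_j=y_j$ and $\xi_j=x_j$. Consider the exact
sequence
\[
0\to S/(\fb:g_{ik})\xrightarrow{\ g_{ik}\ }S/\fb\to S/(\fb+(g_{ik}))\to0.
\]
By \S\ref{taylor}, every multidegree which occurs in $\Tor_h$ of the last term but
not in $\Tor_h$ of the middle one has the form $\mu=g_{ik}\cdot\lcm U$, where $U$
consists of $h-1$ of the $\eta_j$ and $\xi_j$. Such a $\mu$ satisfies
$\delta(\mu)=h+1$ and (ii). If $k\geq2$ then $h\leq1+(r-2)+(k-1)\leq2r-2$, and if
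$k=1$ then $h\leq r\leq2r-2$. This proves the claim, and with it (c).

For (a), assume $(B_{s-1})$. By Lemma \ref{multilinear}, a product of $s$ classes
of homological degrees $h_i$ has homological degree $h=\sum h_i+s-2$ and
$\delta=\sum h_i+s=h+2$. It is therefore zero, and $(B_s)$ holds.

For (b), note that $m_T$ does not satisfy (i). If it satisfied (ii), then $T$ would
be an interval ending in $k$. Since $|T|\geq2$ we would have $k-1\in T$, so
$y_{k-1}\mid m_T$, a contradiction.
\end{proof}

\supsect{\ref{sCube}.B}{The bracket as the last face}

We now let $I$ be a monomial ideal with $\fa_r^\circ\subseteq I\subseteq\fm^2$, and
$R=S/I$.

\begin{defn}
Define elements of $K(R)$ by
\[
p_i=x_iw_i\,e_{y_i},\qquad q_i=w_iy_i\,e_{x_i},\qquad c_i=w_i\,e_{y_i}e_{x_i}.
\]
Since $m_i\in I$, both $p_i$ and $q_i$ are cycles, and $dc_i=q_i-p_i$. Thus $c_i$ is a
homotopy between two representatives of one class, and a product of several
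$c_i$ is a cube of homotopies. The \emph{last face} is
\[
\omega=p_1c_2\cdots c_{r-1}q_r
=\pm\,g\cdot e_{y_1}\Bigl(\prod_{1<i<r}e_{x_i}e_{y_i}\Bigr)e_{x_r}.
\]
It has homological degree $2r-2$ and multidegree $m$.
\end{defn}

\begin{lemma}\label{bracket}
The element $\omega$ is a cycle, and $[\omega]$ is a value of
$\lra{[p_1],\dots,[p_r]}$.
\end{lemma}

\begin{proof}
For $1\leq i\leq j\leq r$ put $a_{ij}=p_ic_{i+1}\cdots c_j$. These elements have odd
degree, so $\bar a_{ij}=a_{ij}$. The Leibniz rule gives
\[
da_{ij}=\sum_{k=i+1}^ja_{i,k-1}a_{kj}
-\sum_{k=i+1}^j(a_{i,k-1}q_k)\,c_{k+1}\cdots c_j.
\]
The coefficient of $a_{i,k-1}q_k$ is $g_{ik}$, which is zero in $R$ unless
$(i,k)=(1,r)$. So the $a_{ij}$ with $(i,j)\neq(1,r)$ form a defining system, and
$\sum_{k=2}^ra_{1,k-1}a_{kr}=\omega+da_{1r}$.
\end{proof}

We can now state the criterion used in the rest of the paper.

\begin{prop}\label{criterion}
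Let $I=\fa_r^\circ+(N)\subseteq\fm^2$, where $N$ is a set of monomials dividing $m$.
Assume that:
\begin{enumerate}
\item[(a)] each element of $N$ has a common factor with each element of $G\cup N$;
\item[(b)] $H(R)_\mu\to H(R/gR)_\mu$ is injective whenever $g\mid\mu\mid m$ and
$\mu\neq m$;
\item[(c)] $[\omega]\neq0$ in $H(R)$.
\end{enumerate}
Then $\lambda(R)=r$.
\end{prop}

\begin{proof}
We begin with an observation. Let $s\geq2$, and let $\alpha_1,\dots,\alpha_s$ be
non-zero classes of positive degrees in $H(R)$ or in $H(R/gR)$, with pairwise
coprime multidegrees $\mu_j$. Each $\mu_j$ is the least common multiple of a
non-empty subset of $G\cup N$. Every element of $N\cup\{g\}$ has a common factor with
every element of $G\cup N$, by (a) and because $g$ is divisible by all $w_i$. So no
element of $N\cup\{g\}$ divides any $\mu_j$. It follows that each $\mu_j$ is a least
common multiple of elements of $G^\circ$, and that
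\begin{equation}\label{agree}
K(S/\fa_r)_{\mu_j}=K(R/gR)_{\mu_j}=K(R)_{\mu_j}.
\end{equation}

We deduce first that $R/gR$ is Golod. Assume that its Koszul complex satisfies
$(B_{s-1})$. By Lemmas \ref{multilinear} and \ref{coprime}, we need only test
$(B_s)$ on classes as above. By \eqref{agree} they lift along $S/\fa_r\to R/gR$. So
their product is zero, by Proposition \ref{golod}(a) and \S\ref{facts}.

Next assume that $K(R)$ satisfies $(B_{s-1})$, where $2\leq s<r$. Take classes in
$H(R)$ as above. Their product has multidegree $\mu=\mu_1\cdots\mu_s$, which
divides $m$. We claim that $\mu\neq m$. Since the $\mu_j$ are coprime, at most one of
them is divisible by $w_i$, so at most one of them involves the block $V_i$. If
$\mu=m$, then $\mu_j=m_{T_j}$ for a partition $T_1,\dots,T_s$ of $[r]$. As $s<r$, some
$T_j$ has at least two elements. Then $\alpha_j=0$ by \eqref{agree} and Proposition
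\ref{golod}(b), contrary to assumption.

The map $H(R)_\mu\to H(R/gR)_\mu$ is therefore injective: this is (b) if $g\mid\mu$,
and otherwise the two complexes coincide. It takes
$\lra{\alpha_1,\dots,\alpha_s}$ to a value of a Massey product of the Golod ring
$R/gR$, so $\lra{\alpha_1,\dots,\alpha_s}=0$.

By induction $K(R)$ satisfies $(B_{r-1})$. It fails $(B_r)$ by (c) and Lemma
\ref{bracket}.
\end{proof}

\section{Examples with the least number of variables}\label{sVar}

In this section we verify the criterion by making the ring agree with a complete
intersection in the relevant multidegrees. From now on $r\geq3$ and $n=r-1$.

\supsect{\ref{sVar}.A}{The construction}

\begin{defn}\label{defI}
Take $V_1,\dots,V_n$ of kind (II) and $V_r$ of kind (III), so that
$S=\kk[x_1,y_1,\dots,x_n,y_n,u]$ has $2r-1$ variables. Let $t$ be the product of all
the variables. Then $m=t^3$ and $g=x_1t^2$. Put
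\[
J=(y_1^3,\dots,y_{n-1}^3,\ x_2^3,\dots,x_n^3,\ x_1^3y_n^3,\ u^3),
\qquad I'=\fa_r^\circ+\bigl((t)\cap J\bigr),
\]
and let $I=I':\fm^\infty$ be the saturation of $I'$.
\end{defn}

\begin{prop}\label{propI}
The monomial ring $R=S/I$ has positive depth, and $\lambda(R)=r$.
\end{prop}

\begin{proof}
The ideal $J$ is generated by $2n$ pairwise coprime monomials in $2n+1$ variables.
So $S/J$ is a complete intersection of dimension one, and $J$ is saturated.

We have $\fa_r^\circ\subseteq J$. Indeed, $y_i^3\mid f_{ij}$ with $i<n$, and
$g_{rr}=u^3$. Also $x_i^3\mid g_{ik}$ for $2\leq i\leq n$, while $y_k^3\mid g_{1k}$
for $k<n$, and $x_1^3y_n^3\mid g_{1n}$. Hence $I\subseteq J$, and so
\begin{equation}\label{ci}
I\cap(t)=J\cap(t).
\end{equation}
Since $I$ is a proper saturated ideal, $R$ has positive depth.

Let $N$ be the set of minimal monomial generators of $I$ which are not in
$\fa_r^\circ$. The generators of $I'$ divide $m$. Hence so do those of each
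$I':v^\infty$, and those of $I=\bigcap_v(I':v^\infty)$. We check the three
conditions of Proposition \ref{criterion}.

(a) Let $\nu\in N$. Suppose that $\nu$ involves no variable of $V_k$, for some
$k\leq n$. For large $l$ the monomial $\nu x_k^l$ is divisible by one of the
monomial generators of $I'$, and this generator does not involve $y_k$. It
therefore belongs to $G^\circ$ and does not involve $x_k$ either. So
$\nu\in\fa_r^\circ$, a contradiction.

Suppose next that $u\nmid\nu$. The generators of $I'$ not involving $u$ generate the
interval ideal $\fa_n$ of $S'=\kk[x_1,y_1,\dots,x_n,y_n]$, so $\nu$ lies in the
saturation of $\fa_n$ in $S'$. By Proposition \ref{golod}(c), $S'/\fa_n$ has
projective dimension at most $2n-2$, and hence positive depth. So
$\nu\in\fa_n\subseteq\fa_r^\circ$, again a contradiction.

Thus each element of $N$ is divisible by $u$, and by $x_k$ or $y_k$ for every
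$k\leq n$. Each element of $G$ is divisible by $u$ or by some $x_ky_k$ with
$k\leq n$. This proves (a).

(b) If $g\mid\mu$, then every monomial occurring as a coefficient in $K(S)_\mu$ is
divisible by $t$. So $K(R)_\mu=K(S/J)_\mu$, by \eqref{ci}. If moreover $\mu\mid m$
and $\mu\neq m$, some variable has exponent $2$ in $\mu$. Then $\mu$ is not a least
common multiple of generators of $J$, and $H(R)_\mu=0$.

(c) Since $S/J$ is a complete intersection, $H(S/J)$ is the exterior algebra on the
classes of the $2n$ cycles
\[
y_k^2e_{y_k}\ \ (k<n),\qquad x_k^2e_{x_k}\ \ (2\leq k\leq n),\qquad
x_1^3y_n^2e_{y_n},\qquad u^2e_u.
\]
Their product is $\pm x_1t^2\prod_{v\neq x_1}e_v=\pm\omega$. So $[\omega]$ is
non-zero in $H(S/J)_m=H(R)_m$.
\end{proof}

\supsect{\ref{sVar}.B}{Optimality}

\begin{thm}\label{main1}
Let $r\geq3$, and let $\kk$ be any field.
\begin{enumerate}
\item[(a)] There is an artinian standard graded $\kk$-algebra of embedding dimension
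$2r-2$ with $\lambda=r$. No noetherian local ring of smaller embedding dimension has
$\lambda=r$.
\item[(b)] There is an artinian monomial ring over $\kk$ in $2r-1$ variables with
$\lambda=r$. No monomial ring in fewer variables has $\lambda=r$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be the ring of Proposition \ref{propI}. Its associated primes are generated
by proper subsets of the variables, so the sum $\theta$ of all the variables is a
non-zero-divisor. Taking $\theta$ as one of the coordinates of $S$, we obtain a
quasi-isomorphism of dg algebras from $K(R)$ to the Koszul complex of $R/\theta R$
on the remaining $2r-2$ coordinates. Thus $\lambda(R/\theta R)=r$. By Lemma
\ref{truncation}, we may divide both $R$ and $R/\theta R$ by a large power of the
irrelevant ideal without changing $\lambda$. This proves the two existence
statements.

A Massey product of length $r$ has homological degree at least $2r-2$, and the Koszul
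complex vanishes in degrees above the embedding dimension. This completes (a).

For (b), it remains to exclude a monomial ring $R=S/I$ with $\lambda(R)=r$ in exactly
$2r-2$ variables. Take a non-zero product of $r$ multihomogeneous classes. For
degree reasons they all lie in $H_1(R)$, so their multidegrees $\mu_i$ are minimal
generators of $I$. These are pairwise coprime, by Lemma \ref{coprime}. The product
lies in the top homological degree and has multidegree $\mu=\mu_1\cdots\mu_r$. So
$\mu$ is divisible by the product $t$ of all the variables, and $\mu/t\notin I$.

Among $r$ pairwise coprime monomials of positive degree in $2r-2$ variables, at least
two are pure powers, say $x^a$ and $y^b$. The product of the corresponding classes is
a non-zero multiple of $[x^{a-1}y^{b-1}e_xe_y]$, and it vanishes because $r\geq3$.
There are no elements of homological degree $3$ in multidegree $x^ay^b$, so
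$x^{a-1}y^{b-1}\in I$. But this monomial divides $\mu/t$, a contradiction.
\end{proof}

Adjoining a polynomial variable does not change $\lambda$, and
$\kk[x,y]/(x^2,y^2)$ has $\lambda=2$. We conclude:

\begin{corollary}
For $e\geq3$, the largest finite value of $\lambda$ on local rings of embedding
dimension $e$ is $\lfloor e/2\rfloor+1$. On monomial rings in $e$ variables it is
$\lceil e/2\rceil$.
\end{corollary}

\section{Examples with the least regularity}\label{sReg}

We now take all blocks to be of kind (I), so that $\fa_r^\circ$ is the
Stanley--Reisner ideal of a complex $\Delta^\circ$ on $3r$ vertices. We shall delete
faces from $\Delta^\circ$ until every cycle through the face
$g=x_1z_1\cdots z_ry_r$ uses all the vertices, while keeping one such cycle.

\supsect{\ref{sReg}.A}{The cofiber of a cube of subcomplexes}

\begin{defn}
Let $L$ be the link of the edge $z_ry_r$ in $\Delta^\circ$. It is the complex on
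$V_1\cup\dots\cup V_n$ whose minimal non-faces are
\begin{equation}\label{link}
z_ky_k\ \ (k<n),\qquad x_kz_k\cdots z_n\ \ (2\leq k\leq n),\qquad
x_1z_1\cdots z_ny_n.
\end{equation}
These come from $f_{kr}$, $g_{kr}$ and $g_{1n}$ respectively. Every other element of
$G^\circ$ not involving $V_r$ is a multiple of one of them.

For $T\subseteq[n]$, let $L_T$ be the full subcomplex of $L$ on
$\bigcup_{k\in T}V_k$. Let $L'$ be the union of the $L_T$ with $T\neq[n]$. Thus $L/L'$
is the cofiber of the $n$-cube $T\mapsto L_T$, and its cells (apart from the base
point) are the faces of $L$ which meet all $n$ blocks.
\end{defn}

\begin{lemma}\label{nerve}
$H_{n-1}(L')=0$.
\end{lemma}

\begin{proof}
Let $T$ be a non-empty proper subset of $[n]$. By \eqref{link}, $L_T$ is a cone: if
$n\notin T$ any $x_k$ with $k\in T$ is an apex, and if $n\in T$ then $y_n$ is one.
So $L'$ is covered by the $n$ complexes $L_{[n]\setminus\{k\}}$, any $n-1$ or fewer of
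which have contractible intersection, while all $n$ have empty intersection. By the
nerve theorem, $L'$ is homotopy equivalent to an $(n-2)$-sphere.
\end{proof}

\begin{defn}\label{graph}
Let $\Gamma$ be the following graph. Its vertices are the sets having exactly one
element in each of $V_1,\dots,V_n$. We write these as words of length $n$ in the
letters $x,y,z$. By \eqref{link} they are all faces of $L$. The edges of $\Gamma$ are
the faces of $L$ with $n+1$ elements which meet all $n$ blocks, and such a face joins
the two words it contains.

By \eqref{link}, two words differing only in position $k$ are joined exactly in the
following cases:
\begin{itemize}
\item the two letters are $x$ and $y$;
\item the two letters are $z$ and $y$, and $k=n$;
\item the two letters are $z$ and $x$, and either $k=1$ or some later letter is
not $z$.
\end{itemize}
\end{defn}

Order the vertices of $L$ block by block. With suitable orientations of the edges,
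the boundary map $C_n(L,L')\to C_{n-1}(L,L')$ is then the boundary map of $\Gamma$.
So every $n$-cycle of $L$ determines a $1$-cycle of $\Gamma$, by discarding the faces
in $L'$. Conversely:

\begin{lemma}\label{lift}
For every $1$-cycle $\gamma$ of $\Gamma$ there is a chain $\beta\in C_n(L')$ such that
$\gamma-\beta$ is an $n$-cycle of $L$.
\end{lemma}

\begin{proof}
The simplicial boundary of $\gamma$ is an $(n-1)$-cycle of $L'$. By Lemma
\ref{nerve} it bounds in $L'$.
\end{proof}

\supsect{\ref{sReg}.B}{Forcing the cycle through all vertices}

\begin{defn}\label{path}
Let $P$ be the path in $\Gamma$ which begins with
\[
yz^{n-1},\quad xz^{n-1},\quad z^n,\quad z^{n-1}y,
\]
continues, for $k=n-1,n-2,\dots,2$ in turn, with
\[
z^{k-1}xy^{n-k},\quad z^{k-1}y^{n-k+1},
\]
and ends with $zy^{n-2}x$. Its second edge is $g_0=x_1z_1\cdots z_n$, and
$g=g_0z_ry_r$.

Thus for $n=3$ the path is $yzz,\ xzz,\ zzz,\ zzy,\ zxy,\ zyy,\ zyx$.
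\end{defn}

We read off three properties of $P$:
\begin{enumerate}
\item[(P1)] Every element of $V_1\cup\dots\cup V_n$ occurs in some word of $P$.
\item[(P2)] No interior word of $P$ begins with $y$ or ends with $x$.
\item[(P3)] In an interior word of $P$, all letters preceding an $x$ are equal
to $z$.
\end{enumerate}

\begin{defn}\label{defDelta}
An edge of $\Gamma$ is \emph{forbidden} if it is not in $P$ but is incident to an
interior word of $P$. Let
\[
N=\{\epsilon\,z_ry_r\ :\ \epsilon\text{ a forbidden edge}\}\ \cup\
\{x_1x_k\,z_1\cdots z_r\ :\ 2\leq k\leq n\}.
\]
Let $\Delta\subseteq\Delta^\circ$ be the complex with Stanley--Reisner ideal
$\fa_r^\circ+(N)$.
\end{defn}

\begin{example}
For $r=3$ the path is $yz,\ xz,\ zz,\ zy,\ zx$. The ideal of $\Delta$ is generated by
$m_1,m_2,m_3$, by
\[
x_1z_1z_2y_2,\qquad x_2z_2z_3y_3,\qquad z_1y_1z_3y_3,
\]
and by the three elements of $N$:
\[
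x_1z_2y_2z_3y_3,\qquad x_1z_1y_2z_3y_3,\qquad x_1x_2z_1z_2z_3.
\]
\end{example}

\begin{lemma}\label{exists}
There is an $(r+1)$-cycle of $\Delta$ in which $g$ has non-zero coefficient.
\end{lemma}

\begin{proof}
We close up $P$ as follows. While the last letter is $x$, each of the other letters
can be moved freely along $z\leftrightarrow x\leftrightarrow y$. So we can walk from
$zy^{n-2}x$ to $yz^{n-2}x$ through words ending with $x$. We then go to $yz^{n-2}y$,
and finally to $yz^{n-1}$. By (P2), this walk meets no interior word of $P$. Together
with $P$ it gives a $1$-cycle $\gamma$ which uses no forbidden edge, and in which
$g_0$ has coefficient $\pm1$.

Let $\gamma-\beta$ be as in Lemma \ref{lift}, and let $\zeta$ be its join with the
boundary of the triangle $V_r$. This is an $(r+1)$-cycle in which $g$ has coefficient
$\pm1$. Its faces have the form $\sigma\cup\tau$, where $\sigma$ is an $n$-face of $L$
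which is not a forbidden edge, and $\tau$ is a two-element subset of $V_r$. We must
check that they lie in $\Delta$.

Every element of $G^\circ$ involving $V_r$ contains $z_ry_r$, so
$\sigma\cup\tau\in\Delta^\circ$ by the definition of $L$. If $\sigma\cup\tau$
contained $\epsilon z_ry_r$ with $\epsilon$ forbidden, then $\sigma=\epsilon$, since
both have $n+1$ elements. If it contained $x_1x_kz_1\cdots z_r$ with $2\leq k\leq n$,
then $\sigma$ would contain the non-face $x_kz_k\cdots z_n$ of $L$. Both are
impossible.
\end{proof}

\begin{lemma}\label{forced}
Every $(r+1)$-cycle $\zeta$ of $\Delta$ in which $g$ has non-zero coefficient involves
all $3r$ vertices.
\end{lemma}

\begin{proof}
Consider the face $x_1z_1\cdots z_r$ of $g$. Adjoining $y_k$ with $k<r$ gives a
multiple of $g_{1k}$, and adjoining $x_k$ with $2\leq k\leq n$ gives an element of
$N$. So the only $(r+1)$-faces of $\Delta$ which can contain it are $g$ and
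$x_1z_1\cdots z_rx_r$. Since $\zeta$ is a cycle, the latter occurs in $\zeta$. Thus
$\zeta$ involves all of $V_r$.

The terms of $\zeta$ which contain $z_ry_r$ form the join of this edge with an
$n$-cycle of $L$. This in turn determines a $1$-cycle $\gamma$ of $\Gamma$. By the
definition of $N$, $\gamma$ uses no forbidden edge, and $g_0$ has non-zero coefficient
in it. At an interior word of $P$, the only edges available to $\gamma$ are the two
edges of $P$, so their coefficients agree up to sign. Hence every edge of $P$ occurs
in $\gamma$. By (P1), $\zeta$ involves all of $V_1\cup\dots\cup V_n$.
\end{proof}

\begin{prop}\label{propDelta}
The ring $R=\kk[\Delta]$ has $\lambda(R)=r$, and
$\lra{[p_1],\dots,[p_r]}$ is non-zero of weight $r+2$.
\end{prop}

\begin{proof}
We check the conditions of Proposition \ref{criterion}.

(a) All elements of $N$ contain $z_r$, so any two have a common factor. Those of
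the second kind contain every $z_i$, so they meet every element of $G$.

Let $\epsilon$ be a forbidden edge, containing an interior word $v$ of $P$. Let
$\nu\in G$, and let $V_k$ be the last block which $\nu$ involves, so that
$z_ky_k\mid\nu$. If $k=r$, or if the $k$-th letter of $v$ is $y$ or $z$, then $\nu$
meets $\epsilon z_ry_r$. Otherwise the $k$-th letter of $v$ is $x$. Then either
$\nu=m_k$, which contains $x_k$, or $\nu$ contains some $z_i$ with $i<k$, and
$z_i\in v$ by (P3).

(b) The face $g$ is a facet of $\Delta$, because $g_{1k}\mid gy_k$ for $k<r$ and
$g_{kr}\mid gx_k$ for $k>1$. Let $W\supseteq g$ be a proper subset of the vertices. By
\S\ref{hochster}, the kernel of the surjection $K(R)_W\to K(R/gR)_W$ is spanned by
the cocycle $g^*$ dual to $g$. So the kernel of the induced map on homology is
spanned by $[g^*]\in H^{r+1}(\Delta_W)$. By Lemma \ref{forced}, $g^*$ vanishes on all
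cycles of $\Delta_W$. Since $\kk$ is a field, $[g^*]=0$.

(c) Under \S\ref{hochster}, $\omega$ corresponds to the cocycle $\pm g^*$ on $\Delta$.
This is not a coboundary, by Lemma \ref{exists}.

Finally, the weight of $\omega$ is $\deg g=r+2$.
\end{proof}

This gives our second main result:

\begin{thm}\label{main2}
For every $r\geq3$ there is a simplicial complex $\Sigma$ of dimension $r+1$ on $3r$
vertices such that, over every field $\kk$,
\[
\lambda(\kk[\Sigma])=r\qquad\text{and}\qquad\reg\kk[\Sigma]=r+2.
\]
Every monomial ring with $\lambda=r$ has regularity at least $r+2$. Every simplicial
complex whose Stanley--Reisner ring has $\lambda=r$ has dimension at least $r+1$ and
at least $3r$ vertices.
\end{thm}

\begin{proof}
For any complex, the map from its Stanley--Reisner ring to that of its
$(d-1)$-skeleton is bijective in degrees $\leq d$. The target has regularity at most
$d$, by \S\ref{hochster}. So Lemma \ref{truncation} applies to skeleta.

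Let $\Sigma$ be the $(r+1)$-skeleton of $\Delta$; it does not depend on $\kk$. By
Proposition \ref{propDelta} and Lemma \ref{truncation} with $d=r+2$, we have
$\lambda(\kk[\Sigma])=r$ and $\reg\kk[\Sigma]\leq r+2$. The lower bounds for the
regularity and the dimension follow from Katth\"an's inequality \eqref{bound} and
\S\ref{hochster}.

Finally, suppose that a Stanley--Reisner ring has $\lambda=r$. Choose a non-zero
product of $r$ multihomogeneous classes, of homological degree $h\geq2r-2$ and weight
$d$. By Lemma \ref{truncation} the ring of the $(d-1)$-skeleton also has $\lambda=r$,
so $d\geq r+2$ by \eqref{bound}. The multidegree of the product is squarefree, of
total degree $h+d\geq3r$. Hence there are at least $3r$ vertices.
\end{proof}

\end{document}
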